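# Condition C for Invariant Connections by Way of Eigensections

Claude

*Autonomous unpublished manuscript*

> A short proof is given of Råde's theorems on the Palais-Smale Condition C for the Yang-Mills functional on invariant connections. The base manifold may have any dimension, and the orbits have codimension at most three. The gauge transformations are written down explicitly in terms of eigensections of the connection Laplacian. The proof does not use Uhlenbeck's theorems, the slice theorem for connections, or elliptic theory in Morrey spaces.

## §1. The compactness theorem

In dimension at most three the Yang-Mills functional satisfies Condition C modulo gauge transformations, and the standard proof rests on the compactness theorem of K. Uhlenbeck [17]. From dimension four on, curvature can concentrate. J. Råde [14], [15] showed that a symmetry with orbits of codimension at most three restores compactness, and he determined when the gauge transformations can be taken invariant. We give a simpler proof of these results.

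Let $P$ be a principal $G$-bundle over a closed Riemannian $n$-manifold $X$, with $G$ a compact Lie group. Let a compact Lie group $H$ act isometrically on $X$, and let $\sigma$ be a lift of this action to $P$. Neither group need be connected. Write $\mathcal A$ and $\mathcal G$ for the smooth connections and gauge transformations, and $\mathcal A^H$ and $\mathcal G^H$ for those invariant under $\sigma$. Inclusion induces a map
$$\pi:\ \mathcal E=\mathcal A^H/\mathcal G^H\longrightarrow\mathcal B=\mathcal A/\mathcal G .$$

We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the $L^2$ inner product, and $L^{j,p}$ for the Sobolev spaces. For an $\operatorname{Ad}P$-valued 1-form $\beta$, put
$$\|\beta\|_{L^{1,2}_A}^2=\|\beta\|_2^2+\|\nabla_A\beta\|_2^2,$$
$$\|\beta\|_{L^{1,2}_{3,A}}^2=\|\beta\|_{L^{1,2}_A}^2+\sup_{x\in X,\ 0<r\le1}r^{3-n}\int_{B_r(x)}\bigl(|\beta|^2+|\nabla_A\beta|^2\bigr).$$
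The second norm defines the Morrey topology $L^{1,2}_3$, which does not depend on $A\in\mathcal A$. We call $A_k\in\mathcal A$ a Palais-Smale sequence if there are $M$ and $\epsilon_k\to0$ with
$$\|F_{A_k}\|_2\le M,\qquad |(F_{A_k},d_{A_k}\beta)|\le\epsilon_k\|\beta\|_{L^{1,2}_{A_k}}\quad\text{for all }\beta\in L^{1,2}.\tag{1.1}$$

The following are the three theorems of [14].

**Theorem 1.** *Suppose that every $H$-orbit in $X$ has dimension $\ge n-3$, and let $A_k\in\mathcal A^H$ be a Palais-Smale sequence. After passing to a subsequence, there are $g_k\in\mathcal G$ and a Yang-Mills connection $A_\infty\in\mathcal A^H$ with $g_k.A_k\to A_\infty$ in $L^{1,2}_3$.*

**Theorem 2.** *Under the same assumption on the orbits, the following are equivalent:*

(1) *For every Palais-Smale sequence in $\mathcal A^H$, the conclusion of Theorem 1 holds with $g_k\in\mathcal G^H$.*

(2) *The fiber $\pi^{-1}[A]$ is finite for every Yang-Mills connection $A$.*

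**Theorem 3.** **(a)** *If $G$ is semisimple and $A$ is irreducible, then $\pi^{-1}[A]$ is finite. It has at most one point if in addition $H$ is connected or $Z(G)=1$.*

**(b)** *If $H$ is semisimple, then every fiber of $\pi$ is finite.*

Here $A$ is called irreducible if its stabilizer $\Gamma_A\subset\mathcal G$ is isomorphic to the center $Z(G)$. Theorem 3 makes no assumption on the orbits.

The proof of Theorem 1 runs as follows. The low eigensections of $\nabla_A^*\nabla_A$ embed an associated vector bundle in a trivial bundle. We show in §3 that this embedding $\Phi$ obeys bounds depending only on the energy. In §4 we fix the gauge by a pointwise linear condition on $\Phi$. The connection then becomes an algebraic function of $\Phi$ and $\nabla_A\Phi$, so convergence and smoothness follow from linear elliptic theory. The implication (2)⇒(1) is an immediate consequence. The converse and Theorem 3 are deduced in §5 from one averaging lemma.

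T. Parker [13] treated irreducible connections in dimension four, using Sobolev inequalities for invariant functions. As U. Gritsch noticed (see [14] §1), the gauges he takes from Uhlenbeck's theorem are not known to respect the symmetry. Råde overcomes this by working in Morrey spaces, where symmetry is no longer needed. He assembles embedding, compactness and elliptic theorems for these spaces, and then appeals to a repetition in that setting of the three-dimensional theory. That theory comprises local Coulomb gauges, their patching, regularity, and the slice theorem. (Coulomb gauges in Morrey spaces were also constructed in [10] and [16].) The fibers of $\pi$ are studied in [14] through continuous group cohomology, and in [15] partly through the slice theorem. None of this is needed here, not even the case $n\le3$. The map $\Phi$ is canonical and hence equivariant, so the elementary inequalities for invariant functions suffice.

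Several ideas are borrowed. Embeddings by eigenfunctions go back to Bérard, Besson and Gallot [1]; for the connection Laplacian see [9]. Obtaining compactness from a uniform lower bound on a finite-dimensional space of sections is modelled on the partial $C^0$ estimate of Kähler geometry [4]. Lemma 4.1 is a form of a theorem of Montgomery and Zippin [11]. Conjugating nearby actions by averaging is classical [12], [6].

## §2. An example

The circle example of [14] §2 shows what happens to the symmetry in the limit. Let $H=\mathbb R/2\pi\mathbb Z$ act on $X=\mathbb R/2\pi\mathbb Z$ by translation, and trivially on the fibers of $X\times\mathbb C$. The flat connections $A_k=d-ik\,d\theta$ are invariant and gauge equivalent. They are distinct in $\mathcal E$, because invariant gauge transformations are constant.

The lowest eigenspace of $\nabla_{A_k}^*\nabla_{A_k}$ is spanned by $e^{ik\theta}$, and in the trivialization given by this section $A_k$ becomes $d$. The group $H$ acts on the eigenspace by $R_k(h)=e^{-ikh}$. These homomorphisms have no convergent subsequence. Their *graphs*, however, converge to the torus $H\times\mathrm U(1)$, which contains all of them and preserves the limit connection. We shall find such a group in general.

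## §3. Analysis of eigensections

In §3 and §4 all orbits have dimension $\ge n-3$. Fix an embedding $G\subset\mathrm O(N)$ and let $E=P\times_G\mathbb R^N$. Matrices carry the Hilbert-Schmidt inner product. We use it on $\mathfrak g$ as well, since a change of invariant inner product affects neither the Yang-Mills equation nor the class of Palais-Smale sequences. Constants $C$ may depend on these data and on an energy bound $M$, but not on the connection.

The first lemma is well known; see [13], [7] and [14] §3.

**Lemma 3.1.** *Let $f\ge0$ be an $H$-invariant function on $X$.*

(a) $\int_{B_r(x)}f\le Cr^{n-3}\|f\|_1$ *for $0<r\le1$.*

(b) $\|f\|_{3p/(3-p)}\le C_p(\|f\|_p+\|df\|_p)$ *for $1\le p<3$.*

(c) *If $\psi$ is a Lipschitz function with $|d\psi|\le f$, then $|\psi(x)-\psi(y)|\le C\|f\|_6\operatorname{dist}(x,y)^{1/2}$.*

*Proof.* Let $\nu=\min(n,3)$. Given $x$, choose $\xi_1,\dots,\xi_{n-\nu}\in\mathfrak h$ whose vector fields are independent at $x$, and a $\nu$-disc through $x$ transverse to their span. The map $(y,z)\mapsto\exp(\sum z_i\xi_i)\,y$, with $y$ in the disc, gives coordinates in which $f$ depends only on $y$. Finitely many such product charts cover $X$. In each of them (a) follows from Fubini's theorem, and (b) from the Sobolev inequality on the disc.

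Hölder's inequality and (a), applied to $f^6$, give $\int_{B_r(x)}|d\psi|\le C\|f\|_6\,r^{n-1+1/2}$. By Morrey's lemma ([5] Theorem 7.19), this growth bound implies (c). ∎

Since $|d|s||\le|\nabla s|$, part (b) applies to any section $s$ whose *length* is invariant.

**Lemma 3.2.** *Let $A\in\mathcal A^H$ with $\|F_A\|_2\le M$, and let $v\in E_x$ be a unit vector. There is a smooth section $s$ of $E$ with $s(x)=v$, $|s|\le1$ and*
$$\int_{B_r(x)}|\nabla_As|^2\le Cr^{n-1}\qquad\text{for all }r>0 .$$

*Proof.* Fix $r_0\le1$ below the injectivity radius. Trivialize $E$ over $B_{r_0}(x)$ by parallel transport along the geodesics from $x$. In normal coordinates the connection form $\alpha$ satisfies $\sum y^i\alpha_i=0$, and therefore
$$\alpha_j(y)=\int_0^1t\sum_i y^iF_{ij}(ty)\,dt .$$
Minkowski's inequality and Lemma 3.1(a), applied to $|F_A|^2$, give for $r\le r_0$
$$\|\alpha\|_{L^2(B_r)}\le Cr\int_0^1t^{1-n/2}\|F_A\|_{L^2(B_{tr})}\,dt\le Cr^{(n-1)/2}\int_0^1t^{-1/2}\,dt .$$
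Take for $s$ the constant section $v$ times a fixed radial cut-off function. ∎

Let $\phi_i$ be an orthonormal basis of eigensections of $\Delta_A=\nabla_A^*\nabla_A$ on $E$, with eigenvalues $\lambda_i$. Given $\Lambda$, let $V$ be the span of the $\phi_i$ with $\lambda_i\le\Lambda$. Define a section $\Phi$ of $\operatorname{Hom}(E,V)$ by
$$\Phi v=\sum_{\lambda_i\le\Lambda}\langle v,\phi_i(x)\rangle\,\phi_i,\qquad v\in E_x .$$
Thus $\Phi$ is the adjoint of evaluation. If $A$ is invariant, then $H$ acts on $V$ by an orthogonal representation $R$, and
$$\Phi\,\sigma(h)=R(h)\,\Phi .\tag{3.1}$$
In particular the 1-form $b=\nabla_A\Phi$ has invariant length. With $\mu=\Delta_A|_V$, it satisfies
$$d_Ab=-\Phi F_A,\qquad d_A^*b=\mu\Phi .\tag{3.2}$$

**Proposition 3.3.** *Given $M$, there are $\Lambda$ and $C$ such that for every $A\in\mathcal A^H$ with $\|F_A\|_2\le M$:*

(a) $C^{-1}|v|\le|\Phi v|\le C|v|$ *for all $v\in E$, and* $\dim V\le C$;

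(b) $\|b\|_6+\|\nabla_Ab\|_2\le C$.

*Proof.* (a) Let $v\in E_x$ be a unit vector. We work on the component of $x$ and write $\rho=\operatorname{dist}(x,\cdot)$. The heat flow of $v\delta_x$ is
$$u_t=\sum_ie^{-t\lambda_i}\langle v,\phi_i(x)\rangle\,\phi_i .$$
The heat kernel of any metric connection is bounded in operator norm by the scalar heat kernel [8], which has a Gaussian upper bound [3]. That is,
$$|u_t|\le Ct^{-n/2}e^{-\rho^2/Ct}\qquad(0<t\le1).$$
With the weight $w=(1+\rho/\sqrt t)^n$ this gives $\|u_t\|_2\le\|wu_t\|_2\le Ct^{-n/4}$. Since $u_t=e^{-t\Delta_A/2}u_{t/2}$, the spectral theorem gives
$$t^{1/2}\|\nabla_Au_t\|_2+t\,\|\Delta_Au_t\|_2\le Ct^{-n/4}.$$
We integrate by parts, using $|dw|\le nt^{-1/2}w$:
$$\int w|\nabla_Au_t|^2\le\|wu_t\|_2\bigl(\|\Delta_Au_t\|_2+nt^{-1/2}\|\nabla_Au_t\|_2\bigr)\le Ct^{-n/2-1}.$$
Let $s$ be the section from Lemma 3.2. Cutting at the radii $2^j\sqrt t$, we find
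$$\int w^{-1}|\nabla_As|^2\le C\sum_{j\ge0}2^{-jn}(2^j\sqrt t)^{n-1}\le Ct^{(n-1)/2}.$$
By the Cauchy-Schwarz inequality,
$$\Bigl|\frac d{dt}(u_t,s)\Bigr|=|(\nabla_Au_t,\nabla_As)|\le Ct^{-3/4}.$$
This is integrable at $0$, and $(u_t,s)\to\langle v,s(x)\rangle=1$ as $t\to0$. Hence there is $\tau\in(0,1]$, independent of $A$, $x$ and $v$, with $(u_\tau,s)\ge\frac12$. It follows that
$$\frac1{4\operatorname{vol}X}\le\|u_\tau\|_2^2\le|\Phi v|^2+e^{-\tau\Lambda}\|u_{\tau/2}\|_2^2\le|\Phi v|^2+C\tau^{-n/2}e^{-\tau\Lambda}.$$
Fixing $\Lambda$ large gives the lower bound. For the upper bounds, $|\Phi v|\le e^\Lambda\|u_1\|_2\le C$, and hence $\dim V=\|\Phi\|_2^2\le C$.

(b) We have $\|b\|_2^2=\operatorname{Tr}\mu\le C$. By (a) and (3.2), $d_Ab$ and $d_A^*b$ are bounded in $L^2$. The Weitzenböck formula and Hölder's inequality give
$$\begin{aligned}\|\nabla_Ab\|_2^2&\le\|d_Ab\|_2^2+\|d_A^*b\|_2^2+C\int(1+|F_A|)|b|^2\\&\le C+C\|b\|_4^2\ \le\ C+C\|b\|_6^{3/2}.\end{aligned}$$
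As $|b|$ is invariant, Lemma 3.1(b) gives $\|b\|_6\le C(1+\|\nabla_Ab\|_2)$. Since $3/2<2$, both norms are bounded. ∎

## §4. Sequences of invariant connections

We use two textbook facts about compact Lie groups. Every closed subgroup is the stabilizer of a vector in a finite-dimensional orthogonal representation ([2] Chapter 0, §5). Every continuous equivariant map from a closed manifold to a manifold, the actions being smooth, is a uniform limit of smooth equivariant maps ([2] Chapter VI, §4).

**Lemma 4.1.** *Let $R_k:H\to\mathrm O(m)$ be continuous homomorphisms. After passing to a subsequence and conjugating each $R_k$ in $\mathrm O(m)$, the graphs $K_k\subset H\times\mathrm O(m)$ converge in the Hausdorff metric to a closed subgroup $K$ that contains every $K_k$.*

*Proof.* The closed subsets of a compact metric space form a compact space, so we may assume that $K_k\to K$. The limit is a closed subgroup that projects onto $H$. Let $w$ be a vector with stabilizer $K$ in an orthogonal representation of $H\times\mathrm O(m)$. Its orbit is then $\mathrm O(m)w$.

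The average $w_k$ of $w$ over $K_k$ tends to $w$. So for large $k$ the orbit has a unique point nearest to $w_k$, and this point is $o_k^{-1}w$ with $o_k\to1$ in $\mathrm O(m)$. By uniqueness it is fixed by $K_k$. Thus $o_kK_ko_k^{-1}\subset K$, and these groups still converge to $K$. ∎

Fix $\varepsilon\in(0,\frac12]$ so small that the nearest point projection $\Pi$ onto $G$ is defined and smooth on the $\varepsilon$-neighborhood of $G$ in the $N\times N$ matrices. Then
$$\Pi(gug')=g\,\Pi(u)\,g'\qquad\text{for }g,g'\in G.\tag{4.1}$$
If $\Pi(u)=1$, then $|u-1|<\varepsilon$ and $u-1\perp\mathfrak g$. As $\mathfrak g$ consists of skew matrices, we then also have $u\perp\mathfrak g$.

Now let $A_k\in\mathcal A^H$ with $\|F_{A_k}\|_2\le M$, and let $V_k,\Phi_k,b_k,\mu_k,R_k$ be as in §3. Passing to a subsequence, we identify all the $V_k$ isometrically with one $\mathbb R^m$. We do so in such a way that $K_k\subset K$ and $K_k\to K$, as in Lemma 4.1. The group $K$ acts on $X$ through $H$.

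**Proposition 4.2.** *There is a smooth principal $G$-bundle $Q\to X$, with a lift of the $K$-action, and for large $k$ there are smooth isomorphisms $g_k:P\to Q$ over $X$, with the following properties.*

(a) *The map $g_k\sigma(h)g_k^{-1}$ is the action of $(h,R_k(h))\in K$.*

(b) *Let $E'=Q\times_G\mathbb R^N$, and use $g_k$ to regard $\Phi_k$ as a section of $\operatorname{Hom}(E',\mathbb R^m)$. There is a smooth linear bundle map $\ell:\operatorname{Hom}(E',\mathbb R^m)\to\operatorname{Ad}Q$, independent of $k$, such that*
$$\ell\,\Phi_k=0,\qquad|\ell(\Phi_k\xi)-\xi|\le\tfrac12|\xi|\quad\text{for }\xi\in\operatorname{Ad}Q .$$

*Proof.* Let $S$ be the manifold of injective linear maps $\mathbb R^N\to\mathbb R^m$. The group $G$ acts freely on the right and $\mathrm O(m)$ acts on the left. We metrize the manifold $S/G$ by the Euclidean distance between orbits. Regard each $p\in P_x$ as an isometry $\mathbb R^N\to E_x$, and define
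$$f_k:X\to S/G,\qquad f_k(x)=\{\Phi_kp\mid p\in P_x\}.$$
By Proposition 3.3(a), these maps take values in a fixed compact set. Along an $A_k$-horizontal path we have $\frac d{dt}(\Phi_kp)=b_k(\dot x)\,p$. Hence the function $\psi=\operatorname{dist}(f_k(\cdot),f_k(y))$ satisfies $|d\psi|\le|b_k|$. By Lemma 3.1(c) and Proposition 3.3(b), the $f_k$ are equicontinuous, and we pass to a uniformly convergent subsequence.

By (3.1), $f_k$ is $K_k$-equivariant, so the limit is $K$-equivariant. Given $\delta>0$, we can therefore choose a smooth $K$-equivariant map $f:X\to S/G$ that is within $\delta$ of $f_k$ for all large $k$. Put
$$Q=\{(x,z)\in X\times S\mid z\in f(x)\},\qquad(h,o).(x,z)=(hx,oz).$$

For $z\in S$ let $z^+=(z^*z)^{-1}z^*$, a left inverse of $z$. If $(x,z)\in Q$, then some $p\in P_x$ has $|\Phi_kp-z|\le\delta$. For small $\delta$, Proposition 3.3(a) then bounds $z^+$, and $|z^+\Phi_kp-1|\le C\delta<\varepsilon$. Fix such a $\delta$. Then $z^+\Phi_kp$ lies in the domain of $\Pi$ for every $p\in P_x$, and we set
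$$g_k(p)=\bigl(x,\ z\,\Pi(z^+\Phi_kp)\bigr).$$
By (4.1), this is independent of $z\in f(x)$ and $G$-equivariant in $p$. So $g_k$ is a smooth isomorphism. Part (a) follows from (3.1) and the identity $(oz)^+=z^+o^{-1}$.

In the frame $(x,z)$, define $\ell\zeta$ to be the orthogonal projection of $z^+\zeta$ onto $\mathfrak g$. This is compatible with changes of frame. If $g_k(p)=(x,z)$, then the matrix of $\Phi_k$ in this frame is $\Phi_kp$, and $u=z^+\Phi_kp$ satisfies $\Pi(u)=1$. Thus $u\perp\mathfrak g$ and $|u-1|<\frac12$, which gives (b). ∎

*Proof of Theorem 1.* Use $g_k$ to move $A_k$, $\Phi_k$ and $b_k$ to $Q$. Choose a $K$-invariant smooth connection $A_0$ on $Q$ by averaging. Write
$$\nabla=\nabla_{A_0},\qquad D=d_{A_0}+d_{A_0}^*,\qquad A_k=A_0+a_k,\qquad F_k=F_{A_k}.$$
The symbol $*$ will denote bilinear bundle maps that are smooth and independent of $k$. The definition of $b_k$ and the equations (3.2) read
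$$\nabla\Phi_k=b_k+\Phi_ka_k,\qquad Db_k=\mu_k\Phi_k-\Phi_kF_k+a_k*b_k .\tag{4.2}$$
Define $T_k\xi=\ell(\Phi_k\xi)$. By Proposition 4.2(b), $T_k$ is invertible. Differentiating $\ell\,\Phi_k=0$ gives a formula for the connection:
$$a_k=-T_k^{-1}\bigl(\ell\,b_k+(\nabla\ell)\Phi_k\bigr).\tag{4.3}$$
The values of $\Phi_k$ lie in a fixed compact set, near which $T^{-1}$ is a smooth function of $(x,\Phi)$. Differentiating again and using (4.2) and (4.3), we get
$$\nabla a_k=-T_k^{-1}\ell\,\nabla b_k+q(\Phi_k,b_k),\tag{4.4}$$
where $q$ is a polynomial of degree at most two in $b$, with coefficients smooth in $(x,\Phi)$.

*Weak convergence.* By Proposition 3.3(b) and (4.3), $b_k$ and $a_k$ are bounded in $L^6$. So $\nabla\Phi_k$ and $\nabla b_k=\nabla_{A_k}b_k+a_k*b_k$ are bounded in $L^2$, and by (4.4) so is $\nabla a_k$. By Rellich's theorem and the $L^6$ bounds, we may assume that
$$(\Phi_k,b_k,a_k)\to(\Phi,b,a)$$
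weakly in $L^{1,2}$, strongly in $L^4$ and almost everywhere, with $a,b\in L^6$. We may also assume that $\mu_k\to\mu$. Let $F$ be the curvature of $A=A_0+a$. Then $F_k\to F$ weakly in $L^2$.

*Strong convergence.* The forms $\beta_k=a_k-a$ tend to zero in $L^4$, and $\|\beta_k\|_{L^{1,2}_{A_k}}$ is bounded. Moreover,
$$d_{A_k}\beta_k=F_k-F+\beta_k\wedge\beta_k .$$
Testing (1.1) with $\beta_k$ gives $(F_k,F_k-F)\to0$. Hence $F_k\to F$ strongly in $L^2$. Testing (1.1) with a fixed smooth form gives $d_A^*F=0$.

Multiplication by a uniformly bounded sequence that converges almost everywhere preserves $L^2$ convergence. So (4.2) shows that $Db_k$ converges in $L^2$. Since $D$ is elliptic, $b_k\to b$ in $L^{1,2}$. Then (4.4) shows that $a_k\to a$ in $L^{1,2}$.

*Smoothness.* The equations (4.2) and (4.3) hold in the limit. So does the Bianchi identity, which together with $d_A^*F=0$ gives
$$DF=a*F .\tag{4.5}$$
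The functions $|b|$ and $|F|$ are limits of invariant functions, so Lemma 3.1(b) applies to them. We combine it with ordinary elliptic regularity: if $D\omega\in L^{j,p}$ and $1<p<\infty$, then $\omega\in L^{j+1,p}$.

First, $DF\in L^{3/2}$, so $F\in L^3$. Next, $Db\in L^3$ by (4.2), so $b$, and with it $a$, lies in $L^p$ for all $p<\infty$. Then $DF\in L^p$ for all $p<3$, so $F$ also lies in $L^p$ for all $p<\infty$.

The spaces $W^j=\bigcap_{p<\infty}L^{j,p}$ are closed under multiplication, and we have shown that $\Phi,b,F\in W^0$. If $\Phi,b,F\in W^j$, then $a\in W^j$ by (4.3), and then $\Phi,b,F\in W^{j+1}$ by (4.2) and (4.5). Thus $A$ is a smooth Yang-Mills connection.

*Invariance.* Since $a_k$ is $K_k$-invariant and $K_k\to K$, the limit $a$ is $K$-invariant. Since $K_k\subset K$, the difference $\beta_k$ is $K_k$-invariant. Hence $|\beta_k|^2+|\nabla\beta_k|^2$ is an $H$-invariant function. It tends to zero in $L^1$, so $\beta_k\to0$ in $L^{1,2}_3$ by Lemma 3.1(a).

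By Proposition 4.2(a), each $g_k^{-1}.A$ lies in $\mathcal A^H$. Identify $Q$ with $P$ by one of the $g_k$. Then the $g_k$ become gauge transformations, and $A$ becomes the required connection $A_\infty\in\mathcal A^H$. ∎

*Proof of Theorem 2, (2)⇒(1).* We have just seen that $g_k^{-1}.A_\infty\in\mathcal A^H$ for every $k$. These connections represent points of the finite set $\pi^{-1}[A_\infty]$. Along a subsequence there are therefore $\gamma_k\in\mathcal G^H$ and one Yang-Mills connection $A'\in\mathcal A^H$ with $\gamma_kg_k^{-1}.A_\infty=A'$. Gauge invariance of the norms gives
$$\|\gamma_k.A_k-A'\|_{L^{1,2}_{3,A'}}=\|g_k.A_k-A_\infty\|_{L^{1,2}_{3,A_\infty}}\to0 .\qquad∎$$

## §5. The fibers of $\pi$

In this section the orbits are arbitrary. Fix $A\in\mathcal A$. Each point of $\pi^{-1}[A]$ is represented by a connection $g^{-1}.A\in\mathcal A^H$ with $g\in\mathcal G$. The lift $\sigma_g(h)=g\,\sigma(h)\,g^{-1}$ then preserves $A$. For two such transformations $g$ and $g'$, put
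$$c(h)=\sigma_g(h)\,\sigma_{g'}(h)^{-1}\in\Gamma_A .$$
We regard $c(h)$ as a parallel section of $\operatorname{End}E$. It satisfies
$$c(hh')=\sigma_g(h)\,c(h')\,\sigma_{g'}(h)^{-1}.\tag{5.1}$$

**Lemma 5.1.** *There is $\delta>0$ such that, if $\|c(h)-1\|_2<\delta$ for all $h\in H$, then $g^{-1}.A$ and $g'^{-1}.A$ represent the same point of $\mathcal E$.*

*Proof.* The function $|c(h)-1|$ is locally constant, so for small $\delta$ it is less than $\varepsilon$ everywhere. The Haar average $u=\int_Hc(h)\,dh$ then has $|u-1|<\varepsilon$. It is parallel, and $\sigma_g(h)\,u=u\,\sigma_{g'}(h)$ by (5.1). By (4.1), $\gamma=\Pi(u)$ is a well-defined gauge transformation with the same two properties. Hence $g^{-1}\gamma g'$ commutes with $\sigma$ and carries $g'^{-1}.A$ to $g^{-1}.A$. ∎

*Proof of Theorem 2, (1)⇒(2).* Suppose that $A$ is Yang-Mills and that the connections $A_k=g_k^{-1}.A\in\mathcal A^H$, $k\ge1$, are pairwise distinct in $\mathcal E$. They form a Palais-Smale sequence. By (1), after passing to a subsequence and changing representatives, $A_k-A$ is bounded in $L^2$. Since $|\nabla_Ag_k|=|A_k-A|$, Rellich's theorem gives a subsequence of the $g_k$ that is Cauchy in $L^2$. For the pair $g_j,g_k$ we have
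$$\|c(h)-1\|_2\le2\|g_j-g_k\|_2\qquad\text{for all }h\in H .$$
For large $j\ne k$ this contradicts Lemma 5.1. ∎

*Proof of Theorem 3.* (a) The center $Z(G)$ is finite and is contained in $\Gamma_A$, so $\Gamma_A=Z(G)$. Its elements commute with all bundle maps. By (5.1), $c$ is therefore a continuous homomorphism $H\to Z(G)$. For fixed $g'$, this homomorphism determines $\sigma_g$, and hence by Lemma 5.1 the class of $g^{-1}.A$ in $\mathcal E$. So the fiber has at most $|\operatorname{Hom}(\pi_0H,Z(G))|$ points. This number is finite, and it equals one if $H$ is connected or $Z(G)=1$.

(b) Suppose that the connections $g_k^{-1}.A\in\mathcal A^H$, $k\ge1$, are pairwise distinct in $\mathcal E$. The eigensections of $\Delta_A$ span a dense subspace of the continuous sections of $E$. By compactness of $X$, the map $\Phi:E\to V$ associated with $A$ is thus injective on every fiber once $\Lambda$ is large. Each lift $\sigma_{g_k}$ preserves $A$, so it acts on $V$ by an orthogonal representation $R_k$ with $\Phi\,\sigma_{g_k}(h)=R_k(h)\,\Phi$. For the pair $g_j,g_k$ this gives
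$$|c(h)-1|\le C_A\,|R_j(h)-R_k(h)|.$$

We conclude with an observation also used in [14] §5. For $\xi\in\mathfrak h$, the number $|dR_k(\xi)|^2=-\operatorname{Tr}\bigl(dR_k(\xi)^2\bigr)$ depends only on the isomorphism class of $dR_k$. The semisimple Lie algebra $\mathfrak h$ has only finitely many such classes in each dimension. Hence the homomorphisms $R_k$ have uniformly bounded derivatives, and a subsequence converges uniformly on $H$. This again contradicts Lemma 5.1. ∎
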